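# Optimal Rounding for Lifted Cut and Multiway Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Király and Szabo gave a 1.2965-approximation for Lifted Cut, a generalization of Multiway Cut, and applied it to multiway cuts with a choice of representatives. Let τ be the integrality gap of the Călinescu–Karloff–Rabani (CKR) relaxation of ordinary Multiway Cut. For every ε > 0 we give a deterministic polynomial-time (τ+ε)-approximation for Lifted Cut with any number of terminals. This is optimal under the Unique Games Conjecture (UGC). To our knowledge, no such algorithm was known even for Multiway Cut with four terminals. We also show that the gap for m terminals is within 5/√m of τ, and that τ is computable. Finally, we prove that both factor-2 algorithms of Bérczi, Király and Szabo are optimal under UGC.

## 1. Introduction

### 1.1 The problems

Let Δ_k be the probability simplex with vertices e₁,…,e_k, and write |v| = ½‖v‖₁.

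An instance of **Lifted Cut** [BKS] consists of a graph G = (V,E) with edge weights w ≥ 0, terminals s₁,…,s_q, and lists ℓ(v) ⊆ [q+1]. The lists satisfy ℓ(s_i) = {i}, and q+1 ∈ ℓ(v) for every non-terminal v. We must label each node from its list so as to minimize the weight of the edges whose ends get different labels. The relaxation is

$$\mathrm{LP}=\min\Big\{\sum_{uv\in E}w_{uv}|x^u-x^v| \;:\; x^v\in\Delta_{q+1},\ \operatorname{supp}(x^v)\subseteq \ell(v)\Big\}.$$

**Multiway Cut** with k terminals is the special case in which q = k−1, one further node has list {k}, and all remaining lists are [k]. The relaxation is then the CKR relaxation [CKR]. Let τ_k be its integrality gap with k terminals, and let τ = sup_k τ_k. By [CKR], τ ≤ 3/2.

In the **representative problems** of [BKS] we are given candidate sets T₁,…,T_q ⊆ V. We choose representatives t_i ∈ T_i or t_i^j ∈ T_i, and delete edges of minimum total weight so that the following holds for all i ≠ j.

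| Problem | Requirement |
|---|---|
| Single-to-Single | t_i is separated from t_j |
| Single-to-All | t_i is separated from all of T_j |
| Some-to-Single | t_i^j is separated from t_j |
| Some-to-Some | t_i^j is separated from t_j^i |
| Some-to-All | t_i^j is separated from all of T_j |

### 1.2 Best previous results

**Lifted Cut and representatives.** The main theorem of [BKS] adapts the rounding of Sharma and Vondrák [SV] to give a 1.2965-approximation for Lifted Cut. The same ratio follows for the five representative problems when q is fixed. For unbounded q, [BKS] gives 2-approximations for Single-to-Single and Single-to-All. The first is tight under the Small Set Expansion Hypothesis [Man], which implies UGC. No matching lower bound is given for the second.

**Bounds on τ.** The best algorithm for Multiway Cut has ratio 1.2787 and is due to Brakensiek, Huang, Potechin and Zwick [BHPZ1]. They expect a bound below 1.275 in their journal version [BHPZ2]. Chakarov and Makarychev [CM] proved τ > 1.2325; see also [BHPZ2]. The value τ₃ = 12/11 is known [KKSTY, CCT], but no τ_k with k ≥ 4 is.

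**Hardness.** Manokaran, Naor, Raghavendra and Schwartz [MNRS] proved that under UGC, for every k ≥ 3 and ε > 0, Multiway Cut with k terminals is NP-hard to approximate within τ_k − ε.

This is often summarized by saying that τ is the best achievable ratio. Solving the LP does estimate the optimal *value* within a factor τ, but it does not produce a cut. Karger, Klein, Stein, Thorup and Young [KKSTY] set the goal of an algorithm whose ratio matches the gap, and achieved it for k = 3. For larger k they proved that an optimal rounding scheme exists, noting that the proof is non-constructive and the scheme not necessarily polynomial-time. Generic CSP rounding [RS] does not give such an algorithm either. It needs a bounded label set, and its additive error ε·w(E) can be far larger than the optimum.

### 1.3 New results

Below, n is the input size and f denotes a computable function.

**Theorem 1.** For every ε > 0, Lifted Cut with any number of terminals has

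- a randomized algorithm with running time f(ε)·n^{O(1)} and expected cost at most (τ+ε)·LP, and
- a deterministic algorithm with running time f(ε)·n^{O(1/ε)} and cost at most (τ+ε)·LP.

In particular, this holds for Multiway Cut. Under UGC, ratio τ−ε is NP-hard for both problems.

**Theorem 2.** For every m ≥ 2 we have τ − 5/√m ≤ τ_m ≤ τ. There is an algorithm that computes τ, and each τ_m, to any prescribed accuracy.

**Corollary 3.** For fixed q and ε > 0, each of the five representative problems has a deterministic polynomial-time (τ+ε)-approximation. Under UGC and P ≠ NP, no constant below τ is achievable for all fixed q.

**Theorem 4.** Under UGC, for every ε > 0, Single-to-All and Single-to-Single with unbounded q are NP-hard to approximate within 2−ε. This holds even for disjoint candidate sets of constant size.

The algorithms and Theorem 2 are unconditional. A proof of UGC has been announced [OAI]. Given that proof, all the hardness statements become plain NP-hardness.

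We do not prove a new numerical bound on τ. Our algorithm attains τ+ε whatever τ is, so every present or future upper bound on the CKR gap, constructive or not, applies to it. With [BHPZ1], the ratio 1.2965 of [BKS] drops to at most 1.2787+ε.

The function f is very large: triply exponential in poly(1/ε). If ratio 1.2787+ε suffices, one can plug the scheme of [BHPZ1] into Proposition 7 and obtain running time poly(n, 1/ε).

### 1.4 Method and credit

Section 3 turns any rounding scheme on Δ_m into a scheme for Lifted Cut in every dimension, with loss O(m^{−1/2}). It uses the non-opposite cuts of Angelidakis, Makarychev and Manurangsi [AMM], and their idea that a random relabeling makes forbidden labels unlikely. Their argument embeds a small simplex in a much larger one, which already suffices to compare the two integrality gaps. We need to go the other way, from an arbitrarily large simplex to one of constant dimension.

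Section 4 constructs a near-optimal scheme on Δ_m. As in [RS, KMTV], we solve a finite problem by brute force. The difficulty is to extend its solution to the whole simplex with small *multiplicative* loss, even on arbitrarily short edges. We interpolate with a box spline [BHR], which loses nothing where only two labels meet. We then show that three labels rarely meet at a random scale. This last step is in the spirit of quantitative differentiation [CKN], but the proof is elementary.

## 2. Preliminaries

If v has coordinate sum 0, then |v| is the sum of its positive coordinates. Hence any sum of coordinates of v has absolute value at most |v|. We write #A for the size of a set A, and t₊ = max(t,0).

Let Y ⊆ Δ_m contain all vertices of Δ_m. A *cut* of Y is a map c: Y → [m] with c(e_b) = b for all b. A *non-opposite cut* of Δ_k is a map c: Δ_k → [k] ∪ {∗} with c(e_i) = i for all i and c(x) ∈ supp(x) ∪ {∗} for all x. A random map c has *stretch* L if

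$$\Pr[c(x)\ne c(y)]\le L|x-y|\quad\text{for all }x,y.$$

A random cut of Δ_m with stretch L rounds any CKR solution with loss L, so τ_m ≤ L. For finite sets there is a converse, due to [KKSTY].

**Lemma 5.** Let Y ⊆ Δ_m be a finite set of rational points containing the vertices. One can compute a rational γ ≤ τ_m and a random cut of Y, with rational probabilities, that has stretch γ.

*Proof.* Minimizing the stretch γ over distributions on the finitely many cuts of Y is a rational linear program. Its dual gives weights w_{xy} ≥ 0 with Σ w_{xy}|x−y| = 1 under which every cut of Y has weight at least γ. These weights define a Multiway Cut instance on Y with CKR value at most 1 and optimum at least γ. Hence γ ≤ τ_m. ∎

**Lemma 6.** Let φ: ℝ → [0,1] be nondecreasing and λ-Lipschitz, and let h: [k] → [m]. For x ∈ ℝ^k define

$$F_{\varphi,h}(x)=e_1+\sum_{i=1}^k\varphi(x_i)\,(e_{h(i)}-e_1)\in\mathbb R^m .$$

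If Σ_i φ(x_i) ≤ 1, then F_{φ,h}(x) ∈ Δ_m. If x and y have the same coordinate sum, then |F_{φ,h}(x) − F_{φ,h}(y)| ≤ λ|x−y|.

*Proof.* The first claim is immediate. For the second, put a_i = φ(x_i) − φ(y_i), P = Σ(a_i)₊ and Q = Σ(−a_i)₊. Since φ is nondecreasing and λ-Lipschitz, both P and Q are at most λ|x−y|. The difference of the images is Σ a_i e_{h(i)} − (P−Q)e₁. Its ℓ₁-norm is at most P + Q + |P−Q| = 2 max(P,Q). ∎

## 3. From m terminals to any number

**Proposition 7.** Let c be a random cut of Δ_m with stretch L, and let 0 < δ < 1. For every k, the construction below gives a random non-opposite cut ĉ of Δ_k with stretch

$$\frac{L}{1-\delta}+\frac{2}{\delta m}.$$

**Construction.** Independently of c and of each other, choose

- a threshold θ uniformly in (0,δ), and
- a map h: [k] → [m] whose values are uniform and ⌈1/δ⌉-wise independent.

Let φ(t) = min{1, (t−δ)₊/(1−δ)} and F = F_{φ,h}. For x ∈ Δ_k we have Σ(x_i−δ)₊ ≤ 1−δ, so F(x) ∈ Δ_m. Define

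$$\hat c(x)=\min\{\,i:\ x_i>\theta\ \text{ and }\ h(i)=c(F(x))\,\},$$

and set ĉ(x) = ∗ if there is no such i.

*Proof.* Since θ > 0, we have ĉ(x) ∈ supp(x) ∪ {∗}. Since F(e_i) = e_{h(i)}, we have ĉ(e_i) = i. So ĉ is non-opposite.

Fix x, y ∈ Δ_k. Conditioning on h and applying Lemma 6 gives

$$\Pr[c(F(x))\ne c(F(y))]\le \frac{L}{1-\delta}|x-y|.$$

If c(F(x)) = c(F(y)) but ĉ(x) ≠ ĉ(y), then for some i the following event occurs:

$$E_i:\qquad \min(x_i,y_i)\le\theta<\max(x_i,y_i)\quad\text{and}\quad h(i)=c(F(x))=c(F(y)).$$

To bound Pr[E_i], assume by symmetry that x_i ≤ y_i. If x_i ≥ δ, the event is impossible, so suppose x_i < δ.

The point F(x) depends on h only through its values on {j : x_j > δ}. This set has fewer than 1/δ elements and does not contain i. Thus h(i) is independent of c(F(x)), and the two are equal with probability 1/m. Both are independent of θ, so

$$\Pr[E_i]\le \frac{y_i-x_i}{\delta m}.$$

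Summing over i gives Σ_i Pr[E_i] ≤ ‖x−y‖₁/(δm) = 2|x−y|/(δm). ∎

## 4. A near-optimal scheme in fixed dimension

**Proposition 8.** Given m ≥ 2 and a rational ε ∈ (0,1], one can compute a rational γ ≤ τ_m and a finite description of a random cut c of Δ_m with stretch γ+ε. The cut has the form

$$c(x)=\min\{b:\ z_1(x)+\dots+z_b(x)\ge\omega\}.\tag{1}$$

Here ω is uniform in (0,1], and the map z: Δ_m → Δ_m is drawn independently of ω from a finite list, with rational probabilities. Each map in the list can be evaluated exactly at a rational point in time f(m,ε) times a fixed polynomial in the bit length.

The rest of this section proves the proposition. Let H = {y ∈ ℝ^m : Σ y_i = 0} and Λ = H ∩ ℤ^m. Fix the following constants, in this order:

$$\rho=\frac{\varepsilon}{8(m+2)},\qquad C=96m^2\,(2m^2+1)^{2m}\,(12m^2+1)^m\,(6m/\rho)^m,$$

$$J=\lceil 2mC/\varepsilon\rceil,\qquad N=\lceil 18m^22^J/\rho\rceil .$$

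We will use J scales on a grid of mesh 1/N. The point to note is that C depends on neither J nor N.

### 4.1 Labeling a slightly enlarged grid

Let

$$X=\{p\in\Lambda:\ \text{every coordinate of } e_1+p/N \text{ is at least } -\rho\}.$$

This is the set of lattice points in a bounded convex set.

**Lemma 9.** One can compute a rational γ ≤ τ_m and a random map g: X → [m] with the following properties, where L = γ + ε/2 ≤ 2.

- (a) Pr[g(p) ≠ g(p′)] ≤ L|p−p′|/N for all p, p′ ∈ X.
- (b) g(p) = b whenever |e₁ + p/N − e_b| ≤ ρ.

*Proof.* Put D = 1 − (m+2)ρ = 1 − ε/8 and φ(t) = min{1, (t−(m+1)ρ)₊/D}. For p ∈ X, write x = e₁ + p/N and define Ψ(p) = F_{φ,id}(x).

We check that Σφ(x_i) ≤ 1, so that Ψ(p) ∈ Δ_m. This is clear if at most one coordinate of x exceeds (m+1)ρ. Otherwise, the coordinates that do so sum to at most 1+mρ, and

$$\sum_i(x_i-(m+1)\rho)_+\le 1+m\rho-2(m+1)\rho=D.$$

If |x − e_b| ≤ ρ, then x_b ≥ 1−ρ and all other coordinates are at most ρ. Hence Ψ(p) = e_b. In particular, Y = Ψ(X) contains all vertices of Δ_m.

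Apply Lemma 5 to Y to obtain γ and a random cut c₀, and put g = c₀∘Ψ. Then (b) holds. By Lemma 6, (a) holds with the constant γ/D. Since γ ≤ 3/2, we have γ/D ≤ γ(1+ε/4) ≤ γ + ε/2. ∎

### 4.2 Interpolation

Call the vectors e_a − e_b with a < b *roots*. Each root ξ has |ξ| = 1. For y ∈ H let

$$W(y)=\{v\in\Lambda:\ |v-y|\le m^2\}.$$

Then #W(y) ≤ (2m²+1)^m. The next lemma is the standard derivative identity for box splines, in probabilistic form. We write **1**_v for the point mass at v.

**Lemma 10.** There are probability measures μ_y on Λ, for y ∈ H, with the following property. For every y ∈ H, every root ξ and every 0 < t ≤ 1, there is a probability measure ν on Λ with

$$\mu_{y+t\xi}-\mu_y=t\sum_v\nu(v)\,(\mathbf 1_{v+\xi}-\mathbf 1_v).\tag{2}$$

The measures μ_y, μ_{y+tξ} and ν, and the translate of ν by ξ, are all supported on W(y).

*Proof.* Define r: H → Λ by rounding the first m−1 coordinates down and choosing the last coordinate so that the sum is 0. Then |r(y) − y| ≤ m−1, and r(y+v) = r(y)+v for all v ∈ Λ.

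Let U = Σ_ζ U_ζ ζ, where ζ ranges over the roots and the U_ζ are independent and uniform in [0,1]. Let μ_y be the law of r(y+U).

Replacing y by y+tξ has the same effect as making U_ξ uniform in [t,1+t]. This removes the interval [0,t] and adds the interval [1,1+t]. Adding 1 to U_ξ adds exactly ξ to r(y+U). So (2) holds with ν the law of r(y+U) conditioned on U_ξ ≤ t.

Finally, |r(y+U) − y| ≤ (m−1) + m(m−1)/2 ≤ m²−1. This gives all the support claims. ∎

**The scheme.** Let S = {s ∈ Λ : |s| ≤ ρN/2}. Choose the following independently:

- the labeling g from Lemma 9;
- a uniform shift s ∈ S;
- a uniform scale j ∈ {1,…,J};
- a uniform ω ∈ (0,1].

For x ∈ Δ_m put

$$y_j(x)=\frac{N(x-e_1)}{2^j},\qquad z(x)=\sum_v\mu_{y_j(x)}(v)\;e_{g(s+2^jv)},$$

and define c(x) by (1).

By the choice of N and S, every p ∈ Λ satisfies

$$|p-s-2^jy_j(x)|\le 9m^22^j\quad\Longrightarrow\quad |e_1+p/N-x|\le\rho\quad\Longrightarrow\quad p\in X.\tag{3}$$

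So g is defined on all of s + 2^j W(y_j(x)), and z is well defined. If x = e_b, then (3) and Lemma 9(b) give z(x) = e_b, and hence c(e_b) = b. Thus c is a cut.

The map z is determined by (g,s,j), so it comes from a finite list. Each weight μ_y(v) is the volume of a rational polytope in the variables U_ζ. The dimension and the number of facets of this polytope are bounded in terms of m. Its volume can therefore be computed exactly, by triangulation, within the stated time.

It remains to bound the stretch.

### 4.3 Three labels rarely meet

Given g and s, call x ∈ Δ_m *crowded at scale j* if g takes at least three values on s + 2^j W(y_j(x)).

**Lemma 11.** For every x ∈ Δ_m,

$$\sum_{j=1}^J2^{-j}\,\Pr_{g,s}[x\text{ is crowded at scale }j]\le \frac CN .$$

*Proof.* Let 𝒟 = {d ∈ Λ : 0 < |d| ≤ 6m²}. Then #𝒟 ≤ (12m²+1)^m.

For d ∈ 𝒟, call a point p ∈ X *(d,j)-thin* if there are integers 1 ≤ α, β ≤ 2^{j+1} such that p−αd and p+βd both lie in X and both have labels different from g(p). Let T(d,j) be the number of (d,j)-thin points. It depends on g but not on s.

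**Step 1: summed over all scales, there are few thin points.** Fix g and d. By convexity, the points of X on any line p + ℤd are consecutive. Split them into maximal runs of equal label. Call a pair p, p+d ∈ X with different labels a *jump*.

A run that contains a (d,j)-thin point has length l < 2^{j+2} and is followed by a jump. So each run contributes at most

$$\sum_{j:\ 2^{j+2}>l} l\,2^{-j}\le 8$$

to Σ_j 2^{−j}T(d,j). Distinct contributing runs are followed by distinct jumps. By Lemma 9(a), the expected number of jumps is at most #X·2|d|/N ≤ 12m²·#X/N. Therefore

$$\sum_j2^{-j}\,\mathbb E\,T(d,j)\le 96m^2\cdot\#X/N.\tag{4}$$

**Step 2: crowding forces a thin point.** Write W = W(y_j(x)). Suppose that for some v₀, v₁, v₂ ∈ W, the three points s + 2^j v_i have distinct labels.

Put u = v₁−v₀, u′ = v₂−v₀ and a = 2^{j−1}. Use coordinates with origin O at s + 2^j v₀. The other two points are then A = 2au and B = 2au′. Their midpoint M = a(u+u′) is a lattice point. Consider the following six triples of the form (p−αd, p, p+βd).

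| Row | Triple | d | α, β |
|---|---|---|---|
| 1 | (A, M, B) | u′−u | a, a |
| 2 | (O, M, 4M) | u+u′ | a, 3a |
| 3 | (−2A, O, A) | u | 4a, 2a |
| 4 | (−2B, O, B) | u′ | 4a, 2a |
| 5 | (−2A, B, 4M) | 2u+u′ | 2a, 2a |
| 6 | (−2B, A, 4M) | u+2u′ | 2a, 2a |

We have |u|, |u′| ≤ 2m². So every d in the table has |d| ≤ 6m², and every point is within distance 8m²2^j of O. By (3), all these points lie in X. Also α, β ≤ 4a = 2^{j+1}.

We claim that in some row the middle label differs from both end labels. Suppose not.

- By row 1, g(M) ∈ {g(A), g(B)}. The table is symmetric in A and B, so assume g(M) = g(A).
- Since g(M) ≠ g(O), row 2 gives g(4M) = g(M) = g(A).
- Since g(O) ≠ g(A), row 3 gives g(−2A) = g(O).
- Row 5 now has labels g(O), g(B), g(A), which are distinct. This is a contradiction.

In the row given by the claim, d ≠ 0 because the labels differ. So its middle point is (d,j)-thin with d ∈ 𝒟. The middle point is one of O, A, B, M. In the original coordinates, it therefore has the form s + 2^{j−1}(v+v′) with v, v′ ∈ W.

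**Step 3: average over the shift.** For fixed g, j, d, v and v′, the probability over s that s + 2^{j−1}(v+v′) is (d,j)-thin is at most T(d,j)/#S. By Step 2 and a union bound,

$$\Pr[x\text{ is crowded at scale }j]\le(2m^2+1)^{2m}\sum_{d\in\mathcal D}\frac{\mathbb E\,T(d,j)}{\#S}.\tag{5}$$

Each coordinate of a point of X takes at most 3N values, so #X ≤ (3N)^{m−1}. The set S contains every point of Λ whose first m−1 coordinates lie in [0, ρN/(2m)], so #S ≥ (ρN/(2m))^{m−1}. Hence #X/#S ≤ (6m/ρ)^m.

Multiply (5) by 2^{−j}, sum over j, and apply (4). The result is at most C/N. ∎

### 4.4 The stretch

We use two facts about rule (1), applied with the same ω to two vectors z, z′ ∈ Δ_m.

- The labels differ with probability at most m|z−z′|. Indeed, ω must fall between two corresponding partial sums, and each such pair differs by at most |z−z′|.
- If z and z′ are supported on a common set of two labels, the labels differ with probability exactly |z−z′|.

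First let x and x′ = x + σξ lie in Δ_m, where ξ is a root and 0 < σ ≤ 1/N. Condition on j, and put t_j = Nσ/2^j ≤ 1. Then y_j(x′) = y_j(x) + t_j ξ, so Lemma 10 gives

$$z(x')-z(x)=t_j\sum_v\nu(v)\big(e_{g(s+2^j(v+\xi))}-e_{g(s+2^jv)}\big).$$

The measure ν does not depend on g or s. Thus |z(x′)−z(x)| ≤ t_j always, and Lemma 9(a) gives

$$\mathbb E\,|z(x')-z(x)|\le t_j\cdot L\,2^j/N=L\sigma .$$

If x is not crowded at scale j, then z(x) and z(x′) are supported on a common set of two labels, by the support claim of Lemma 10. The two facts above now give

$$\Pr[c(x)\ne c(x')\mid j]\le L\sigma+m\,t_j\Pr[x\text{ is crowded at scale }j].$$

Average over j and apply Lemma 11:

$$\Pr[c(x)\ne c(x')]\le L\sigma+\frac{mN\sigma}{J}\cdot\frac CN\le\Big(L+\frac\varepsilon2\Big)\sigma=(\gamma+\varepsilon)\sigma .$$

Now let x, x′ ∈ Δ_m be arbitrary. Starting from x, repeatedly move mass from a coordinate that exceeds its value in x′ to one that falls short. This gives a path in Δ_m from x to x′, of total length |x−x′|, made of finitely many segments parallel to roots. Subdivide it into steps of length at most 1/N. A union bound over the steps gives

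$$\Pr[c(x)\ne c(x')]\le(\gamma+\varepsilon)|x-x'|.$$

This proves Proposition 8. ∎

## 5. Proofs of the main results

### Proof of Theorem 1

We may assume that ε ≤ 1 is rational. Let δ = ε/8, and let m be the least power of two with m ≥ 64/ε².

Proposition 8, with accuracy ε/4, gives a random cut of Δ_m with stretch L ≤ τ + ε/4 ≤ 2. This computation depends only on ε. Proposition 7, with k = q+1, then gives a random non-opposite cut ĉ of Δ_{q+1} with stretch

$$\frac L{1-\delta}+\frac2{\delta m}\le L+4\delta+\frac\varepsilon4\le\tau+\varepsilon .$$

Solve the LP. Give each node v the label ĉ(x^v), replacing ∗ by q+1.

This labeling is feasible. A terminal s_i has x^{s_i} = e_i, so it receives label i. Any other node v receives a label in supp(x^v) ∪ {q+1} ⊆ ℓ(v).

Replacing ∗ by q+1 cuts no additional edge. So the expected cost is at most (τ+ε)·LP, and the running time is f(ε)·n^{O(1)}.

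To derandomize, generate h from a random polynomial of degree less than ⌈1/δ⌉ over the smallest field of characteristic 2 with at least max(k,m) elements, keeping log₂ m bits of each value. There are at most (2 max(k,m))^{⌈1/δ⌉} choices of h. The number of choices of the map z depends only on ε.

For fixed h and z, the labeling changes only when θ crosses one of the k·#V coordinates of the LP solution, or when ω crosses one of the m·#V partial sums in (1). We can therefore list all possible outcomes in time f(ε)·n^{O(1/ε)} and return the cheapest.

Lifted Cut contains Multiway Cut, so the hardness statement follows from [MNRS]. ∎

The same enumeration, applied directly to Proposition 8 with m = k, gives a deterministic (τ_k+ε)-approximation for Multiway Cut with any fixed number k of terminals. By [MNRS], this is optimal under UGC for each k.

### Proof of Theorem 2

Take the random cut of Proposition 8, apply Proposition 7, and replace ∗ by 1. This gives a random cut of Δ_k for every k. Hence

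$$\tau\le\frac{\tau_m+\varepsilon}{1-\delta}+\frac{2}{\delta m}$$

for all rational ε ∈ (0,1] and all δ ∈ (0,1). Let ε → 0 and minimize over δ. Since τ_m ≤ 3/2 and m ≥ 2, we get

$$\tau\le\Big(\sqrt{\tau_m}+\sqrt{2/m}\Big)^2\le\tau_m+\frac{2\sqrt3}{\sqrt m}+\frac2m\le\tau_m+\frac5{\sqrt m}.$$

The rational γ computed in Proposition 8 satisfies γ ≤ τ_m ≤ γ+ε. Therefore also γ ≤ τ ≤ γ + ε + 5/√m. This proves both computability claims. ∎

### Proof of Corollary 3

We use the guessing reduction of [BKS], in a form that covers all five problems.

Enumerate the choices of the at most q² representatives, and let R be the set of chosen nodes. Every requirement now says that a node of R must be separated from a specified node. Enumerate also the partitions R₁,…,R_p of R in which no requirement has both its nodes in the same class.

For each such choice, contract every class R_a to a terminal s_a. Give each node v ∉ R the list

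$$\ell(v)=\{p+1\}\cup\{a:\ \text{no node of }R_a\text{ must be separated from }v\}.$$

This is a Lifted Cut instance. Each of its feasible labelings meets all the requirements.

Conversely, take an optimal solution of the representative problem, and consider the choice given by its representatives and its components. Label the component containing R_a by a, and all other components by p+1. This labeling is feasible and costs at most the optimum.

For fixed q there are polynomially many choices. Applying Theorem 1 to each and keeping the best result gives ratio τ+ε.

With singleton candidate sets, each of the five problems is Multiway Cut with q terminals. The lower bound follows from [MNRS], since τ_q → τ. ∎

## 6. Proof of Theorem 4

A *unique game* has variables with values in [R] and constraints (i,j,π), where π is a permutation of [R]. An assignment satisfies (i,j,π) if π maps the value of i to the value of j. The *value* of the game is the largest fraction of constraints that can be satisfied.

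We use UGC in its standard biregular form [Kho, KR]: for every η > 0 there is an R such that it is NP-hard to distinguish biregular bipartite unique games of value at least 1−η from those of value at most η.

Fix a small rational β > 0, and put η = β³.

**Normalization.** Let the two sides of the game be U and U′, and let M = ⌈1/η⌉. Replace each variable of U by M·#U′ copies, and each variable of U′ by M·#U copies. Repeat each constraint between all pairs of copies of its two variables.

The value is unchanged. An old assignment can be copied, and a new assignment yields an old one of the same expected value by choosing a random copy of each variable.

The new game is regular. Let q be its number of variables. Give all constraints equal weight, so that the constraints at each variable weigh 1 in total. Then the total weight is q/2, and the constraints between any two variables weigh at most η. In particular, q ≥ 1/η.

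**The graph.** For each variable i, create the candidate set T_i = {i}×[R]. For each constraint (i,j,π) and each a ∈ [R], join (i,a) to (j,π(a)) by a *constraint edge* with the weight of that constraint. Add one *hub* node, joined to every other node by an edge of weight β.

The constraint edges at each non-hub node weigh 1 in total. Those between any two given nodes weigh at most η.

Every Single-to-All solution is a Single-to-Single solution. It therefore suffices to prove completeness for Single-to-All and soundness for Single-to-Single.

**Completeness.** Suppose the assignment (a_i) has value at least 1−η. Choose t_i = (i,a_i), and delete all edges at the representatives. This is feasible for Single-to-All. Each satisfied constraint gives an edge between two representatives, and such an edge is paid for only once. So the cost is at most

$$q(1+\beta)-(1-\eta)q/2\le q\,(1/2+2\beta).$$

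**Soundness.** Suppose the game has value at most η. We show that every Single-to-Single solution costs at least q(1−12β).

Consider a solution of cost at most q, and delete its edges. Define:

- Z, the set of nodes outside the hub's component;
- A ⊆ Z, the set of representatives that are now isolated nodes;
- 𝒦, the set of components inside Z that contain a representative and have at least two nodes.

All hub edges to Z were deleted, so #Z ≤ q/β. At most one representative shares a component with the hub, so #A + #𝒦 ≥ q−1. All edge weights below refer to the original graph.

*Each K ∈ 𝒦 has boundary weight at least 2(1−2β²).* If #K ≥ 2/β, the hub edges alone weigh at least 2. Otherwise, each node of K has constraint edges of weight at most η·#K ≤ 2β² inside K. So each of its at least two nodes contributes at least 1−2β² to the boundary.

*Let κ be the weight of the edges with one end in A and the other in Z. Then κ ≤ 3βq.* Call a variable j *heavy* if #(Z∩T_j) > β^{−2}, and *light* otherwise. There are at most βq heavy variables.

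Each constraint between i and j gives exactly one edge at t_i. Hence the edges from A into any one set T_j weigh at most 1. The edges from A into heavy sets therefore weigh at most βq.

For the light sets, consider a random assignment. Each variable i independently selects t_i with probability 1/2. Otherwise it selects a uniformly random node of Z∩T_i, or an arbitrary node of T_i if that set is empty.

An edge from A to Z∩T_j, with j light, has both ends selected with probability at least β²/4. At most one edge of each constraint has both ends selected, and in that case the constraint is satisfied. The satisfied weight is always at most ηq/2. So these edges weigh at most (4/β²)(ηq/2) = 2βq. This proves κ ≤ 3βq.

*The cost.* The following two sets of edges are disjoint, and both were deleted.

- The edges from A to nodes outside Z. They weigh at least #A − 2κ.
- The boundary edges of members of 𝒦 that have no end in A. Each lies on at most two such boundaries, so they weigh at least #𝒦·(1−2β²) − κ/2.

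Since βq ≥ 1, the cost is at least

$$(q-1)(1-2\beta^2)-3\kappa\ \ge\ q-1-2\beta^2q-9\beta q\ \ge\ q(1-12\beta).$$

The ratio (1−12β)/(1/2+2β) tends to 2 as β → 0. This proves Theorem 4. ∎
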